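# Sparse powers of 2 and 3 by folding digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitrov and Howe proved that 1, 4 and 256 are the only powers of 2 that are sums of at most 25 distinct powers of 3. Their proof is a search through tuples of exponents, whose largest case took 39 hours. We prove the same theorem from one elementary lemma, about 6300 digit-sum inequalities and about twenty modular powers. For their companion theorem, on powers of 3 with at most 22 nonzero bits, we obtain only the case of at most 9 bits.

## 1. Known results and what is new

Erdős [4] conjectured that 1, 4 and 256 are the only powers of 2 that are sums of distinct powers of 3. Saye [7] verified this for exponents up to 2·3^45. Senge and Straus [8] proved that only finitely many integers have bounded digit sum in both base 2 and base 3. Stewart [9] made this effective, with very large bounds. The powers of 3 with at most four nonzero bits follow from work of ben Gerson, Pillai, and Bennett, Bugeaud and Mignotte; see [3, §1].

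The best explicit results that I know are the two main theorems of Dimitrov and Howe [3].

* **[3, Theorem 1.1].** The number 3^x has at most 22 nonzero bits exactly when x ≤ 25.
* **[3, Theorem 1.2].** This is Theorem 1 below. It is still the bound quoted in recent work [5].

I know no other proof of either. Both proofs develop the congruence method of Brenner and Foster [2] and Bertók and Hajdu [1]. For each number n of summands, they list all solutions (x, a₁, …, aₙ) modulo an integer. They then lift the list through a tower of moduli, using discrete logarithms and meet-in-the-middle searches.

This paper gives new proofs of the following statements.

**Theorem 1.** *The only powers of 2 that are sums of at most 25 distinct powers of 3 are 1, 4 = 1+3 and 256 = 1+3+9+243.*

**Theorem 2.** *The number 3^x has at most 9 nonzero bits exactly when x ≤ 10.*

**The simplification.** Modulo 3^k−1, the least number of powers of 3 needed to represent a residue is a digit sum. So we test only the exponent x, for all n at once, and never search through tuples. The prime-power information needed at the end comes from the primes 530713 and 282429005041, which I take from [3]. No lemma or computational output of [3] is assumed.

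**The shortfall.** Theorem 1 is [3, Theorem 1.2] at full strength. I have not found a simpler proof of [3, Theorem 1.1] at full strength, since Theorem 2 has 9 in place of 22.

**The finite checks.** The proof of Theorem 1 uses three numerical facts. I checked them by direct arithmetic without running software, and Section 5 records the method and intermediate tables. Section 7 restates them as a short program so that the reader can repeat the check. I have not run that program.

## 2. The folding lemma

Fix a base g ≥ 2. Let s(W) be the base-g digit sum of W, and let v(W) be the number of its trailing zeros. Let ⟨W⟩ₖ be the representative of W modulo g^k−1 in the interval [1, g^k−1].

**Lemma.** *Let W = g^{a₁}+⋯+g^{aₙ}, where n ≥ 1 and the aᵢ ≥ 0 need not be distinct. Put R = ⟨W⟩ₖ.*

1. *We have n = s(R)+(g−1)c for an integer c ≥ 0. In particular, s(R) ≤ n.*
2. *There are integers bᵢ, possibly negative, such that*

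$$b_i\equiv a_i \pmod k,\qquad \sum_i g^{b_i}=R,\qquad b_i\ge v(R)-c.$$

*Proof.* Use induction on n. Suppose first that no class modulo k contains g or more of the aᵢ. Take bᵢ = aᵢ mod k. Then Σg^{bᵢ} is the base-g expansion of a number in [1, g^k−1]. That number is R, and c = 0.

Otherwise, choose g terms whose exponents are all congruent to some a ≥ 0, and replace them by the single term g^{a+1}. This preserves R and lowers n by g−1. Apply the induction hypothesis. If the new term receives the exponent b, give each of the g original terms the exponent b−1. This preserves the sum, raises c by 1, and lowers the least exponent by at most 1. ∎

Part 1 is classical; see for example [6, Lemma 6.1]. Part 2 will let us compare two values of k.

## 3. Three finite facts

In Sections 3–5 the base is 3. Put ℓ = 2^x mod 3^u and

$$T_{k,u}(x)=s(\ell)+s(\langle 2^x-\ell\rangle_k).$$

If ℓ has a digit 2, put T_{k,u}(x) = ∞ instead. Applying the Lemma to 2^x−ℓ gives

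$$T_{k,u}(x)\le s(2^x)\quad\text{if $2^x>3^u$ and $2^x$ has no digit 2.}\tag{1}$$

We use k = 48 and k = 36, because 2 has small order modulo the odd parts of

$$3^{48}-1=2^6\cdot5\cdot7\cdot13\cdot17\cdot41\cdot73\cdot97\cdot193\cdot577\cdot769\cdot6481,$$

$$3^{36}-1=2^4\cdot5\cdot7\cdot13\cdot19\cdot37\cdot73\cdot757\cdot530713.$$

For x ≥ 6:

* the residue of 2^x modulo 3^5(3^48−1) depends only on x modulo 51840 = 2^7·3^4·5;
* the residue of 2^x modulo 3^7(3^36−1) depends only on x modulo 265356 = 2^2·3^6·7·13.

The greatest common divisor of these two periods is 324.

**Fact A** (5120 classes with T finite). *If x ≥ 6 and T₄₈,₅(x) ≤ 24, then x ≡ 8, 20, 24 or 26 (mod 51840).*

**Fact B** (1183 classes with T finite). *Let x ≥ 6. Suppose that x ≡ 20, 24 or 26 (mod 324), or that x ≡ 8 (mod 324) and 2^x ≡ 13 (mod 3^7). If T₃₆,₇(x) ≤ 24, then*

$$x\equiv20,\ 24,\ 26\ \text{ or }\ 30156\pmod{265356}.$$

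*In the last case ℓ = 10, and*

$$\langle2^x-10\rangle_{36}=(010100\;100000\;022100\;020121\;010200\;110120)_3.\tag{2}$$

Put Y = 3^12 and let p be the prime Y²−Y+1 = 282429005041. Then

$$3^{36}\equiv-1\pmod p,\qquad p-1=2^4\cdot3^{12}\cdot5\cdot7\cdot13\cdot73.$$

Define

$$\mathcal U_{24}=\{3,9,18,27,30\},\qquad \mathcal U_{26}=\{9,18,27,\dots,126\}\setminus\{63,72\}.$$

**Fact C.** *Neither 2 nor 6637−98318Y is a cube modulo p. For r ∈ {24, 26}, U ∈ 𝒰ᵣ and E = 3^6·73,*

$$\bigl(2^r-2(Y+1)U\bigr)^E\not\equiv2^{rE}\pmod p.$$

## 4. Proof of Theorem 1

Let N = 2^x be a counterexample. Odd powers of 2 end in the digit 2. Also 16 = (121)₃, 64 = (2101)₃ and 1024 = (1101221)₃. Hence x ≥ 12 and N > 3^7. Since s(N) ≡ N (mod 2), we have s(N) ≤ 24.

Put ℓ = N mod 3^7 and write

$$N-\ell=3^{a_1}+\dots+3^{a_n},\qquad 1\le n\le24-s(\ell).$$

### Step 1. Four classes remain

By (1) and Fact A, we have x ≡ r (mod 51840) for some r ∈ {8, 20, 24, 26}. Thus N ≡ 2^r modulo 3^5(3^48−1).

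Suppose r = 8. Then ℓ ∈ {13, 256, 742, 985}. In the last three cases, N−ℓ is congruent to 0, −486 or −729 modulo 3^48−1. The Lemma then gives n ≥ 94, which is false. So ℓ = 13, and this case is excluded by (1) and Fact B.

Fact B now leaves two possibilities:

* **(i)** r ∈ {20, 24, 26} and x ≡ r (mod 265356);
* **(ii)** r = 24 and x ≡ 30156 (mod 265356).

### Step 2. Compare the two foldings

Put H = 2^r−ℓ, so that ⟨N−ℓ⟩₄₈ = H. Apply part 2 of the Lemma with k = 48 and with k = 36. We obtain integers

$$b_i\equiv a_i\pmod{48},\qquad e_i\equiv a_i\pmod{36}$$

with Σ3^{bᵢ} = H and Σ3^{eᵢ} = ⟨N−ℓ⟩₃₆. In particular, bᵢ ≡ eᵢ (mod 12).

Write aᵢ = eᵢ+36mᵢ. Then bᵢ−eᵢ ≡ 12mᵢ (mod 24). Since 3^36 ≡ −1 (mod p),

$$N\equiv\ell+\sum_i(-1)^{(b_i-e_i)/12}\,3^{e_i}\pmod p.\tag{3}$$

### Step 3. Case (ii) is impossible

Here ℓ = 10, so n ≤ 22. The number (2) has digit sum 22. Hence n = 22, and the eᵢ are its digit positions, counted with multiplicity.

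Let βᵢ be the representative of eᵢ modulo 12 in [4, 15]. Since H < 3^16, we have bᵢ ≤ 15, and so bᵢ ≤ βᵢ. Reading off (2) gives

$$\sum_i3^{\beta_i}=3\cdot3^4+2\cdot3^5+4\cdot3^8+2\cdot3^9+4\cdot3^{10}+3^{12}+4\cdot3^{13}+2\cdot3^{14}=2^{24}-10=H.$$

Therefore bᵢ = βᵢ for every i. The sign in (3) is thus positive exactly when eᵢ mod 24 lies in [4, 15]. This gives

$$N\equiv72490-164171Y+65853Y^2\equiv6637-98318Y\pmod p.$$

But 3 divides x, so N is a cube. This contradicts Fact C.

### Step 4. Case (i) is impossible

Now ℓ = 2^r mod 3^7, and Σ3^{bᵢ} = Σ3^{eᵢ} = H. In both applications of the Lemma, c ≤ (24−s(2^r))/2. This gives the ranges in the last column below.

| r | 2^r in base 3 | s(2^r) | s(ℓ) | H | range of bᵢ, eᵢ |
|---|---|---|---|---|---|
| 20 | 1222021101011 | 14 | 5 | Y+236·3^7 | [2, 12] |
| 24 | 1011120101000101 | 10 | 3 | 31Y+46·3^8 | [1, 15] |
| 26 | 11200021111001111 | 14 | 5 | 126Y+67·3^7 | [2, 16] |

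Hence bᵢ−eᵢ ∈ {0, 12, −12}. Define the integers

$$U=\sum_{b_i=e_i+12}3^{e_i},\qquad V=\sum_{e_i=b_i+12}3^{b_i}.$$

Subtracting the two expressions for H gives (Y−1)(U−V) = 0, so U = V. The terms with a minus sign in (3) add up to U+YV. Therefore

$$N\equiv2^r-2(Y+1)U\pmod p.\tag{4}$$

**Suppose U = 0.** Then 2^{x−r} ≡ 1 (mod p). Since 2 is not a cube modulo p, its order is divisible by 3^12. Also x−r is even, so N ≡ 2^r (mod 3^13). But the table shows a digit 2 among the last 13 digits of 2^r. This is a contradiction.

**Suppose U > 0.** The ranges show that r ≠ 20. The terms with bᵢ = eᵢ add up to H−(Y+1)U, so this number is nonnegative. A sum of m powers of 3 has digit sum at most m. Counting the three kinds of terms gives

$$s\bigl(H-(Y+1)U\bigr)+2s(U)\le24-s(\ell).\tag{5}$$

For q > 0 prime to 3 and 0 < U < 3^j, ordinary subtraction gives

$$s(q3^j-U)=s(q)+2j-s(U)-2v(U).$$

With the values of H in the table, (5) becomes

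$$r=24:\qquad U\le31,\qquad s(U)+s(31-U)\le2v(U)+1;$$

$$r=26:\qquad U\le126,\qquad s(U)+s(126-U)\le2v(U).$$

Since s(31) = 3 and s(126) = 4, these force 3 | U and 9 | U respectively. Inspecting the 10 and 14 candidates gives U ∈ 𝒰ᵣ.

Finally, x−r is divisible by 2^7·3^6·5·7·13, so p−1 divides E(x−r). Thus N^E ≡ 2^{rE} (mod p). By (4), this contradicts Fact C. ∎

## 5. Record of the finite checks

Each fact can be checked directly from its statement. The shortcuts below only reduce the arithmetic.

### Fact A

The Lemma gives T₂₄,₅ ≤ T₄₈,₅. The function T₂₄,₅ has period 1620 for x ≥ 6, and it is finite on 16 classes d modulo 162. Its values at x ≡ d+162t (mod 1620) are as follows.

```
  d    l | t=0   1   2   3   4   5   6   7   8   9
  0    1 |  22  30  18  26  30  22  20  28  24  26
  2    4 |  14  26  28  30  26  26  22  26  28  30
  8   13 |   4  26  28  26  22  32  28  22  28  22
 20   31 |  14  26  28  26  26  28  26  26  34  24
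 24   10 |  10  24  26  26  28  26  32  28  32  28
 26   40 |  14  30  28  26  22  28  32  28  30  26
 54   82 |  26  24  24  30  32  24  26  24  24  20
 56   85 |  34  26  20  18  32  32  30  30  28  26
 62   94 |  30  28  28  28  28  26  28  30  26  28
 72   28 |  22  26  28  22  26  30  30  24  28  24
 74  112 |  26  26  22  28  32  28  22  26  24  34
 78   91 |  30  16  28  22  26  34  26  28  26  20
 80  121 |  30  26  32  30  32  32  28  28  26  24
 96   37 |  28  26  28  28  28  26  34  28  30  28
126  109 |  24  24  30  20  22  18  20  32  32  30
150  118 |  28  26  28  32  32  32  26  28  28  22
```

There are 43 entries at most 24, each with 32 lifts modulo 51840.

To treat these, put K = 3^24 and P = ⟨2^x−ℓ⟩₂₄. Write ⟨2^x−ℓ⟩₄₈ = A+KB with 0 ≤ A, B < K. Either A+B = P or A+B+1 = P+K. In either addition, the inequality B mod 3^j > P mod 3^j forces a carry out of the lowest j places. Each carry lowers the digit sum by 2, so

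$$T_{48,5}(x)\ge T_{24,5}(x)+2\,\#\{1\le j\le24:\ B\bmod3^j>P\bmod3^j\}.\tag{6}$$

To find B, put a = 2^{x−1} mod (K−1) and b = 2^{x−1} mod (K+1), and use

$$2^x\equiv(a+b)+K(a-b)\pmod{K^2-1}.$$

The number b has period 1152, and only 256 of its values are needed.

I applied (6) with j = 3, 6, …, 24, using further j for the classes 2, 8, 20, 24 and 26 modulo 1620. It excludes every lift except the four in Fact A and the following nine, which I evaluated in full.

```
x mod 1620 | 240  240  324  542  542  542  936  1512  1512
x mod 1152 | 780  852  756  218  542  794  756   108   180
T_{48,5}   |  44   36   44   42   38   36   46    46    32
```

### Fact B

Write x = r+324t, with t taken modulo 819 = 9·7·13. The class of t modulo 9 determines the two leading digits of the seven-digit number ℓ. These digits and t mod 7 determine T₁₈,₇(x), which is at most T₃₆,₇(x). In the following table of T₁₈,₇, a dash denotes a value above 24.

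```
 r  digits | t=0   1   2   3   4   5   6  (mod 7)
 8    00   |   4   -   -  24  16  20  24
20    00   |  14  20  24  16  20  24   -
20    01   |  14  20   -  18  20   -   -
20    10   |  14  20  24  16  20   -   -
20    11   |  14  20   -  22  20   -   -
24    00   |  10  18  20   -   -   -  18
24    01   |  12  20  20   -   -   -  18
24    10   |  10  18  24   -   -   -  24
24    11   |  16  20  24   -   -   -  24
26    00   |  14   -  24  24  18   -   -
26    01   |  16   -   -   -  20   -   -
26    10   |  14   -   -  24  18   -   -
26    11   |  18   -   -   -  24   -   -
```

Each of the 51 remaining entries has 13 lifts. For each lift I computed enough digits of ⟨2^x−ℓ⟩₃₆ to decide the inequality. It holds only for (r, t) = (20, 0), (24, 0), (26, 0) and (24, 93). The last pair gives x ≡ 30156 and the expansion (2).

### Fact C

The two non-cube assertions were checked by cubic reciprocity. For the rest, put y = 1−2^{1−r}(Y+1)U modulo p. If y^E = 1, then y is a twelfth power, because 12 divides (p−1)/E. Residue symbols exclude fourteen of the seventeen pairs (r, U):

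* y is not a square for (24,30), (26,9), (26,27), (26,45), (26,54), (26,81), (26,99);
* y is not a cube for (24,3), (24,9), (24,18), (26,18), (26,36), (26,126);
* y is not a fourth power for (26,117).

Also, y^E = 1 would make y^5913 a ninth root of unity. It would then be a power of 3, since 3 has order 72 modulo p. Repeated squaring gives

* y^5913 ≡ ±(133009+155524Y) for (24,27) and (26,108);
* y^5913 ≡ ±(175788+26557Y) for (26,90).

The powers of 3 modulo p are ±3^j, ±3^jY and ±3^j(Y−1) with 0 ≤ j < 12. Neither value is among them.

## 6. Proof of Theorem 2

Now the base is 2. For x = 0, …, 10, the values of s(3^x) are 1, 2, 2, 4, 3, 6, 6, 5, 6, 8, 9. Suppose that N = 3^x has x > 10 and s(N) ≤ 9.

For x ≥ 3, the residue of 3^x modulo 2^36−1 has period 108. Repeated tripling shows that s(⟨3^j⟩₃₆) ≥ 10 for 11 ≤ j ≤ 110. By the Lemma, x ≡ r (mod 108) for some r with 3 ≤ r ≤ 10.

Put ℓ = 3^r mod 16, which also equals N mod 16. Define

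$$H=3^r-\ell,\qquad w=v(H)-9+s(3^r),\qquad h=2^{-w}H.$$

For r = 3, …, 10, the values of h are 32, 320, 120, 360, 272, 1640, 1230, 1845.

Suppose that N ≡ 3^r (mod 2^k−1) for some k ≥ 36. Apply the Lemma to the binary expansion N−ℓ = Σ2^{aᵢ}. It gives aᵢ = bᵢ+kmᵢ, with Σ2^{bᵢ} = H and bᵢ ≥ w. Let B be the sum of 2^{bᵢ−w} over the i for which mᵢ is odd. Then

$$0\le B\le h,\qquad s(\ell)+s(B)+s(h-B)\le9,\tag{7}$$

$$N\equiv3^r+2^wB(2^k-1)\pmod{2^{2k}-1}.$$

If m divides 2^k+1 and N ≡ 3^r (mod m), it follows that m divides B. If this forces B = 0, we may replace k by 2k. We do so three times, using that 3 is a primitive root modulo 17, 257 and 65537.

* **k = 36.** Take m = 433, for which 3^27 ≡ 1. A nonzero B would be 433, 866, 1299 or 1732, each with five nonzero bits. For r = 8, 9, 10, the number h−B would have at least 4, 5, 3 nonzero bits respectively, while s(ℓ) = 1, 2, 2. This contradicts (7), so B = 0.
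* **k = 72.** Since 17 divides 2^72−1, we now have 432 | x−r. Take m = 97·577, which divides both 2^72+1 and 3^48−1. As m > h, we get B = 0.
* **k = 144.** Since 257 divides 2^144−1, we now have 6912 | x−r. Take m = 193·1153, which divides 2^144+1. Fermat's theorem gives N ≡ 3^r (mod m), so again B = 0.

Thus N ≡ 3^r (mod 2^288−1). The factor 65537 gives 2^16 | x−r, so N ≡ 3^r (mod 2^18). Since 3^r < 2^18, the number N−3^r consists of the higher bits of N. It is a positive multiple of 2^288−1, so the Lemma gives it at least 288 nonzero bits. This is a contradiction. ∎

## 7. Facts A–C as a Python program

```python
def s(n):  return n and n % 3 + s(n // 3)
def ok(n): return n == 0 or (n % 3 < 2 and ok(n // 3))
def small(x, k, u):                      # is T_{k,u}(x) <= 24 ?
    l, M = pow(2, x, 3**u), 3**k - 1
    return ok(l) and s(l) + s((pow(2, x, M) - l - 1) % M + 1) <= 24

# Fact A
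assert [x for x in range(6, 51846) if small(x, 48, 5)] == [8, 20, 24, 26]

# Fact B
X = [x for x in range(6, 265362) if x % 324 in (20, 24, 26)
     or (x % 324 == 8 and pow(2, x, 3**7) == 13)]
assert [x for x in X if small(x, 36, 7)] == [20, 24, 26, 30156]
R = int('010100100000022100020121010200110120', 3)
assert pow(2, 30156, 3**7) == 10 and pow(2, 30156, 3**36 - 1) == R + 10

# Fact C
Y = 3**12; p = Y*Y - Y + 1; E = 3**6 * 73
assert pow(2, p - 1, p) == 1
assert all(pow(z, (p - 1)//3, p) != 1 for z in (2, 6637 - 98318*Y))
C = [(24, U) for U in (3, 9, 18, 27, 30)]
C += [(26, U) for U in range(9, 127, 9) if U not in (63, 72)]
assert all(pow(2**r - 2*(Y+1)*U, E, p) != pow(2, r*E, p) for r, U in C)
```
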